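# Integrable fifth order systems of KdV weight and composition algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible systems $U_t=U_5+A_1(U,U_3)+A_2(U_1,U_2)+A_3(U,U,U_1)$ that have a higher symmetry. The number of components and the order of the symmetry are arbitrary. Besides the Jordan KdV flows and the Sawada–Kotera equation, there are exactly seven systems. Four correspond to the composition algebras of dimensions 1, 2, 4, 8, and three are related to $so_8$. We also prove that a homogeneous system with identity leading matrix and one higher symmetry belongs to a hierarchy containing a system of order 2, 3, 5 or 7.

## 1. Introduction

In the symmetry approach, integrable multi-component polynomial systems are described by non-associative algebraic structures. The book [1] develops this correspondence for systems of second and third order. We extend it to higher orders.

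Let $U$ take values in $V=\mathbb C^N$, and put $D=\partial_x$, $U_i=D^iU$. We consider systems
$$U_t=U_n+F(U,U_1,\dots),\qquad n\ge2,\tag{1}$$
where $F$ is a polynomial without constant and linear terms. The system is assumed homogeneous when $D$ has weight 1 and the components of $U$ have some positive weights.

**Definition.** A *higher symmetry* of (1) is a compatible system $U_\tau=U_m+\cdots$ of the same form, with $m\ge 2$, $m\ne n$. System (1) is *irreducible* if $F\neq0$ and no linear change of $U$ produces a closed subsystem of fewer equations.

### 1.1. Known classification results

For $N=1$, Sanders and Wang [4] proved that every hierarchy starts at order 2, 3 or 5. In weight 2 one obtains the KdV, Sawada–Kotera and Kaup–Kupershmidt hierarchies. Olver and Wang [6] treated one unknown with values in an associative algebra.

For arbitrary $N$, Svinolupov [2] related the systems $U_t=U_3+U\circ U_1$ to Jordan algebras. An irreducible system of this form has a fifth order symmetry iff $\circ$ defines a simple Jordan algebra ([1], [3, Theorem 2]). Shestakov and Sokolov [1, 3] proved that an mKdV type system has a fifth order symmetry iff it comes from a Jordan triple system.

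Sokolov and Wolf [7] found a vector Kaup–Kupershmidt system with non-scalar leading matrix and reported an unsuccessful search for a vector Sawada–Kotera equation. Recently Mikhailov, Novikov and Wang [8] classified the homogeneous hierarchies starting at orders 3 and 5 for $N=2$, with diagonal leading matrix. We know of no fifth order classification for arbitrary $N$.

### 1.2. Main results

**Theorem 1.** *Suppose that (1) has a higher symmetry of order $m$. Then it belongs to a commutative hierarchy of systems $U_\tau=U_q+\cdots$, where $q\geq 2$ runs over*

- *(a) all integers, if $nm$ is even;*
- *(b) the odd integers, if $nm$ is odd and divisible by 3;*
- *(c) the integers prime to 6, if $nm$ is prime to 6 and one of $n,m$ is $5 \bmod 6$;*
- *(d) the integers $1\bmod 6$, if $n\equiv m\equiv1 \pmod 6$.*

Thus in the KdV, Burgers and mKdV theorems of [1, 3] the order of the symmetry need not be fixed. Theorem 1 is proved by the method of [4]. Our main result is the following classification, in which
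$$\Sigma=D^4+10uD^2+5u_2+15u^2$$
and $\Sigma^+$ is the adjoint operator.

**Theorem 2.** *An irreducible system*
$$U_t=U_5+A_1(U,U_3)+A_2(U_1,U_2)+A_3(U,U,U_1),\tag{2}$$
*where the $A_i$ are multilinear operations, has a higher symmetry iff it is linearly equivalent to one of the following pairwise inequivalent systems.*

**I.** *The fifth order flow of the KdV hierarchy of a simple Jordan algebra.*

**II.** *The Sawada–Kotera equation $u_t=u_5+5uu_3+5u_1u_2+5u^2u_1$.*

**III.** *The system*
$$\begin{aligned}u_t&=u_5+10uu_3+25u_1u_2+20u^2u_1+15\langle \mathbf w_1,\mathbf w_2\rangle,\\ \mathbf w_t&=\mathbf w_5+10u\mathbf w_3+5u_1\mathbf w_2+5u_2\mathbf w_1+20u^2\mathbf w_1+5\,\mathbf w_2\times\mathbf w_1,\end{aligned}$$
*where $\mathbf w$ lies in the imaginary part of the unital composition algebra of dimension $N=1,2,4$ or $8$, and $\times$ is its vector product.*

**IV.** *The system, with $c=0$ or $c=1$,*
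$$\begin{aligned}u_t&=u_5+10uu_3+20u_1u_2+30u^2u_1+5(vw_2-v_1w_1+2cv^3)_x,\\ v_t&=D\Sigma v,\\ w_t&=\Sigma w_1+10c\,(vv_3+2v_1v_2+6uvv_1).\end{aligned}$$

**V.** *The system*
$$\begin{aligned}
u_t&=u_5+10uu_3+20u_1u_2+30u^2u_1+5(vw_2-v_1w_1+v^2\hat w)_x,\\
v_t&=D\Sigma v,\\
w_t&=\Sigma w_1+5(\hat wv_3+\hat w_1v_2+\hat w_2v_1)+30uv_1\hat w-10u_1v\hat w-5v^2\hat u_1,\\
\hat u_t&=\hat u_5+10(u\hat u_2)_x+(10u_2+30u^2)\hat u_1+(5D^2+30u)(v\hat v_1-w_1\hat w)\\
&\quad+10(v_2\hat v_1-w_3\hat w)-10\hat w(2v_1\hat w+v\hat w_1),\\
\hat v_t&=\Sigma^+\hat v_1+5w_1\hat u_2+10w_2\hat u_1+5\hat w\hat w_3+10\hat w_1\hat w_2+30u\hat w\hat w_1+20u_1\hat w^2+10v\hat w\hat u_1,\\
\hat w_t&=D(\Sigma^+\hat w+5v\hat u_2+10v_1\hat u_1).
\end{aligned}$$

**Corollary.** *Let an irreducible system (1), with all weights equal to 2, have a higher symmetry of order $m$. Unless $n\equiv m\equiv 1\pmod 6$, it belongs to the hierarchy of one of the systems I–V.*

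**Remark.** System III is the Kaup–Kupershmidt equation for $N=1$. For $N=2,4$ it is a potential form of a flow of the Boussinesq hierarchy or of a reduction of its matrix version. We have not met the octonionic system III, or systems IV and V, in the literature.

### 1.3. List of basic notation

We put $\omega=e^{2\pi i/3}$, $\zeta=-\omega^2$ and $\delta=\omega-\omega^2$, so that $\delta^2=-3$. The set of sixth roots of unity is $\Delta$. Further,
$$s=\xi_1+\xi_2,\qquad Q=\xi_1^2+\xi_1\xi_2+\xi_2^2,\qquad \Gamma=Q+\xi_3(s+\xi_3).$$

## 2. Symmetries of arbitrary order

Write $X^\xi$ for a vector $X\in V$ with a frequency $\xi$, and let $I=\{X_i^{\xi_i}\}$ be a finite collection. The *symbol* $P(I)$ of a differential polynomial $P$ is the coefficient of $\prod\epsilon_ie^{\xi_ix}$ in $P(\sum\epsilon_iX_ie^{\xi_ix})$, where $\epsilon_i^2=0$. Put $G_q(I)=(\sum\xi_i)^q-\sum\xi_i^q$.

**Proposition 1** (Beukers [5]; see [4]). *For $q\geq 2$ we have $G_q=G'_qG''_q$, where $G_q''$ is prime to every $G_p$ with $p\geq2$, $p\ne q$, and $G_q'$ is as follows.*

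- *For $|I|=2$, it is $\xi_1\xi_2$ if $q$ is even, and $\xi_1\xi_2s$, $\xi_1\xi_2sQ$, $\xi_1\xi_2sQ^2$ if $q\equiv3,5,1\pmod6$, respectively.*
- *For $|I|=3$, it is $1$ if $q$ is even, and $\prod_{i<j}(\xi_i+\xi_j)$ if $q$ is odd.*
- *For $|I|\ge4$, it is $1$, and $G_q$ is irreducible.*

In particular, $G_5=5\xi_1\xi_2sQ$ for $|I|=2$, and $G_5=5\Gamma\prod(\xi_i+\xi_j)$ for $|I|=3$.

Denote the right-hand side of (1) by $S_n$. There is a unique formal solution
$$U=\sum_IT(I)\prod_{i\in I}\epsilon_ie^{\xi_ix+\xi_i^nt},\qquad T(X^\xi)=X.$$
Its coefficients are rational functions, given by the case $q=n$ of
$$-G_q(I)\,T(I)=\sum S_q\big(T(I_1),\dots,T(I_r)\big).\tag{3}$$
The sum is over partitions of $I$ into $r\ge2$ blocks, and $T(I_j)$ carries the total frequency of $I_j$. We write $\mathsf t$ for the two-argument part of $T$.

For $q\neq n$, relation (3) defines a series $S_q=U_q+\cdots$ with rational symbols. It is the image of the linear flow $U_\tau=U_q$ under the formal substitution $T$, so the $S_q$ commute.

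A series without constant and linear terms that commutes with $S_n$ vanishes, since its lowest symbol is annihilated by $G_n$. Hence a higher symmetry of order $q$ must equal $S_q$. It exists iff all symbols of $S_q$ are polynomials, because the series then terminates by homogeneity.

*Proof of Theorem 1.* Suppose that the symbols of $S_q$ with fewer than $|I|$ arguments are polynomials. The relations $[S_n,S_q]=[S_m,S_q]=0$ show that $G_nS_q(I)$ and $G_mS_q(I)$ are polynomials.

For $|I|=2$ we have $S_q=-G_q\mathsf t$, and the denominator of $\mathsf t$ divides $\gcd(G_n,G_m)$. This divides $G_q$ for the listed $q$.

By Proposition 1, it remains to exclude a pole at $s=0$ when $|I|=3$ and $n,m,q$ are odd. Put $\mathsf t_{12}=\mathsf t(\mathsf t(X_1,X_2),X_3)$. Eliminating $T(I)$ from (3) gives
$$G_nS_q-G_qS_n=\sum_{\rm cyc}\big[G_n(\xi_1,\xi_2)G_q(s,\xi_3)-G_q(\xi_1,\xi_2)G_n(s,\xi_3)\big]\mathsf t_{12}.$$
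Each bracket vanishes at $\xi_1+\xi_2=0$. Indeed, $G_p(I)=G_p(\xi_i,\xi_j)+G_p(\xi_i+\xi_j,\xi_k)$ vanishes there for odd $p$. Only the term $\mathsf t_{12}$ is singular there, and its pole has order at most two. Therefore
$$G_nS_q\big|_{s=0}=-nq\,(\xi_1^{n-1}\xi_3^{q-1}-\xi_1^{q-1}\xi_3^{n-1})\,(s^2\mathsf t_{12})\big|_{s=0}.\tag{4}$$
Taking $q=m$, we get $(s^2\mathsf t_{12})|_{s=0}=0$. So (4) vanishes for every $q$ under consideration. ∎

**Example.** The triangular system $u_t=u_7$, $v_t=v_7+uu_5$ has $\mathsf t$ proportional to $(\xi_1^5+\xi_2^5)/G_7$. Its hierarchy consists exactly of the orders $1\bmod 6$. Thus case (d) cannot be omitted.

## 3. Integrability conditions for fifth order systems

Let (2) have a higher symmetry. By Theorem 1, $S_7$ is polynomial.

The function $\mathsf t=-S_5/G_5$ is symmetric, has degree $-2$, and has simple poles. Its residues define two bilinear operations $L_XY$ and $XY$:
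$$\begin{aligned}\mathsf t(X^{\xi_1},Y^{\xi_2})&=\frac1{\xi_2}\Big(\frac{L_XY}{\xi_1}+\frac{XY}{\xi_1-\omega\xi_2}-\frac{YX}{\xi_1-\omega^2\xi_2}+\frac{M(X,Y)}{s}\Big)\\ &=\frac1s\Big(\frac{L_XY}{\xi_1}+\frac{L_YX}{\xi_2}-\frac{\omega^2XY}{\xi_1-\omega\xi_2}-\frac{\omega^2YX}{\xi_2-\omega\xi_1}\Big),\end{aligned}\tag{5}$$
where
$$M(X,Y)=L_YX-L_XY+YX-XY.\tag{6}$$
We call $XY$ *the product*. Let $W$ be the span of the values of $M$. The vanishing of (4) means that
$$L_w=0\qquad\text{for } w\in W.\tag{7}$$

An *ideal of the system* is a subspace $J$ such that the system descends to $V/J$. By (3), the ideals of $S_q$ are those of $T$, so they do not depend on $q$.

**Lemma 1.** *The poles of $T(I)$ are simple and lie on the hyperplanes $\xi_i=0$, $\xi_i+\xi_j=0$, $\xi_i=\omega\xi_j$. An integrable system (2) is determined by $\mathsf t$. Its ideals are the common two-sided ideals of the operations $L_XY$ and $XY$.*

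*Proof.* The first claim follows by induction from (3) with $q=5,7$ and Proposition 1. For $|I|=3$ we also use (7), which makes the right-hand side of (3) regular at $s=0$.

Suppose that two systems have the same $T$ for fewer than $k\geq 3$ arguments. By (3), the difference of their functions $T$ with $k$ arguments has a denominator of degree at most 3. Its degree is $2-2k\le-4$, so it vanishes. The same argument modulo $J$, with one argument in $J$, gives the last claim. ∎

Let $\mathfrak D$ be the Lie algebra of families $(A_\alpha)_{\alpha\in\Delta}$ of operators such that
$$A_{\alpha+\beta}(XY)=(A_\alpha X)Y+X(A_\beta Y)\qquad\text{whenever }\alpha=\omega\beta.\tag{8}$$
We write $A\in\mathfrak d_j$ if $(\alpha^jA)\in\mathfrak D$, that is, if
$$A(XY)=\zeta^j(AX)Y+\zeta^{-j}X(AY).$$
For $w\in W$ put
$$\begin{gathered}X*Y=-L_XY+\omega XY-\omega^2YX,\qquad L'_wY=L_Yw+\omega\, wY-\omega^2Yw,\\ R_0(X,Y)Z=M(X,L_ZY)-M(L_ZX,Y).\end{gathered}$$

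**Proposition 2.** *The following conditions hold.*

*(i) $L_X\in\mathfrak d_{-1}$, $R_0(X,Y)\in\mathfrak d_{-1}$ and $L'_w\in\mathfrak d_{-2}$.*

*(ii) There is a bilinear map $c(X,Y)\in\mathfrak D$ with*
$$c_\omega(X,Y)Z=Y(ZX),\qquad c_{\omega^2}(X,Y)Z=(XZ)Y,\qquad c_{-\alpha}(X,Y)=-c_\alpha(Y,X),$$
*such that $c_1(X,Y)Z$ is symmetric in $X,Z$.*

*(iii) Put $C_j=\sum_\alpha\alpha^jc_\alpha\in\mathfrak d_{-j}$. Then $C_1(X,Y)=R_0(X,Y)-L_{X*Y}$.*

*(iv) $M(XY,Z)+\omega M(YZ,X)+\omega^2M(ZX,Y)=0$.*

*Proof.* For an operator function $A(\xi)$, put $T(I)[A]=\sum_iT(\dots,A(\xi_i)X_i,\dots)$. Define
$$R(\xi)Z=\operatorname{Res}_{\eta=-1}T(X^1,Y^\eta,Z^\xi).$$
We claim that for $I\neq\emptyset$,
$$\operatorname{Res}_{\xi=\omega\eta}T(X^\xi,Y^\eta,I)=\eta^{-1}T((XY)^{-\omega^2\eta},I),\tag{9}$$
$$\begin{gathered}\operatorname{Res}_{\eta=0}T(X^\eta,I)=T(I)[L_X/\xi],\qquad \operatorname{Res}_{\eta=-1}T(X^1,Y^\eta,I)=T(I)[R],\\ T(w^0,I)=T(I)[L'_w/\xi^2].\end{gathered}\tag{10}$$

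In each term of (3) at most one factor is singular on the hyperplane in question. So both sides of each formula are coefficients of solutions of the linearized system. The recursion determines such a solution from its coefficient with $I=\emptyset$ in case (9), and from those with $|I|\le1$ in case (10). This proves (9) and the first formula in (10).

In the second formula, the difference of the two solutions has constant term $w=-M(X,Y)$ and vanishes for $|I|=1$. For $|I|=2$ it equals $-S_5(w^0,I)/G_5(I)$, whose numerator is a linear form. Take the residue where the frequencies of $I$ are $\omega\beta,\beta$, and use (9). We find that $R$ satisfies (8) for generic complex $\beta$, up to a term ${\rm const}\cdot\beta^{-2}$.

Since $R$ has at most a simple pole at zero, this term vanishes. Hence the linear form vanishes on both lines $Q=0$, and so it is zero. Thus the constant $w$ solves the linearized system. This proves the second formula. It also proves the third, because $\mathsf t(w^0,Y^\xi)=L'_wY/\xi^2$.

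Taking the same residue in (10), we see that $L_X/\xi$, $R(\xi)$ and $L'_w/\xi^2$ satisfy (8) for generic complex $\beta$.

As $\xi_3\to\infty$, relation (3) gives
$$T(X^{\xi_1},Y^{\xi_2},Z^{\xi_3})=\frac{L_{\mathsf t(X,Y)}Z}{s\,\xi_3}+O(\xi_3^{-2}).$$
By (5) and (7), $R=L_{X*Y}/\xi+O(\xi^{-2})$. Lemma 1 therefore allows us to write
$$R(\xi)=\frac{R_0}{\xi}-\sum_{\alpha\in\Delta}\frac{\alpha\,c_\alpha}{\xi-\alpha}.$$
This gives (iii). The residues of (8) give $R_0\in\mathfrak d_{-1}$ and $c\in\mathfrak D$.

Exactly two polar hyperplanes pass through each point $(1,-1,\xi)$ with $\xi\in\Delta\cup\{0\}$. So the two residues can be taken in the opposite order. At $\xi=0$, formula (10) gives the stated $R_0$. At $\xi=\omega,\omega^2$, formulas (9) and (5) give $-\omega Y(ZX)$ and $-\omega^2(XZ)Y$. At $\xi=1$ the double residue is symmetric in $X,Z$. Finally, $T$ is symmetric and $R$ comes from a function of degree $-3$, so $c_{-\alpha}(X,Y)=-c_\alpha(Y,X)$.

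For (iv), restrict (3), with $q=5$ and $|I|=3$, to the conic $\Gamma=0$. There its left-hand side vanishes and $Q=-\xi_3(\xi_1+\xi_2+\xi_3)$. At the point $(\omega^2,\omega,1)$, the residue of the right-hand side is a nonzero multiple of $\sum_{\rm cyc}M(X_1X_2,X_3)/\xi_3$. ∎

## 4. The Lie algebra of an irreducible system

Let (2) be irreducible. If the product vanishes, then $G_3\mathsf t$ is a polynomial, and the proof of Theorem 1 gives a symmetry $U_3+U\circ U_1$. By the result quoted in Section 1.1, we obtain exactly case I. From now on the product is nonzero.

### 4.1. Construction

**Lemma 2.** $V=VV$.

*Proof.* By (6), (7) and Proposition 2(i), $VV+W$ is an ideal of the system, so it equals $V$. Since $L'_w$ preserves $VV$, we have $L_{VV}W\subset VV$. Hence $L_VV=L_{VV}(VV+W)\subset VV$. Now (6) gives $W\subset VV$. ∎

The next construction is of the kind known for triality and for $A_2$-graded Lie algebras [10, 11]. Let $V_\alpha$, $\alpha\in\Delta$, be copies of $V$. On $\mathfrak g=\mathfrak D\oplus\bigoplus V_\alpha$ define a skew-symmetric bracket by
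$$[A,X_\alpha]=(A_\alpha X)_\alpha,\qquad [X_{\omega\beta},Y_\beta]=(XY)_{\omega\beta+\beta},\qquad [X_\alpha,Y_{-\alpha}]=(c_{\beta/\alpha}(X,Y))_{\beta\in\Delta}.$$
The other brackets between the $V_\alpha$ are zero.

**Lemma 3.** *If $V=VV$ and Proposition 2(ii) holds, then $\mathfrak g$ is a Lie algebra.*

*Proof.* Since $V=VV$, an element of $\mathfrak D$ vanishes if its components with $\alpha\neq\pm1$ vanish, or if those with $\alpha^3=-1$ vanish. The first criterion gives
$$[A,c(X,Y)]=c(A_1X,Y)+c(X,A_{-1}Y).$$
So $\mathfrak D$ acts by derivations.

If three elements of $\Delta$ have their sum in $\Delta$, then two of them are opposite. The corresponding Jacobi identities are the formulas in (ii).

It remains to consider the Jacobiator of $X_1,Y_\omega,Z_{\omega^2}$, up to rotation. It lies in $\mathfrak D$. By the identities of nonzero total degree just proved, it commutes with $V_\alpha$ for $\alpha^3=-1$. Hence it vanishes. ∎

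The rotation $\theta:X_\alpha\mapsto X_{\zeta\alpha}$ extends to an automorphism. It gives a $\mathbb Z_6$-grading
$$\mathfrak g_j=V^{(j)}\oplus\mathfrak d_j,\qquad X^{(j)}=\sum_\alpha\alpha^jX_\alpha.$$
We have $[A,X^{(j)}]=(AX)^{(i+j)}$ for $A\in\mathfrak d_i$, and
$$[X^{(i)},Y^{(j)}]=(-1)^{i+j}(\omega^{j-i}XY-\omega^{i-j}YX)^{(i+j)}+(-1)^jC_{-i-j}(X,Y).\tag{11}$$
Put $\nu(X)=X^{(-1)}+L_X$. Condition (iii) becomes
$$[Y^{(0)},\nu(X)]=(X*Y)^{(-1)}-C_1(X,Y)=\nu(X*Y)-R_0(X,Y).\tag{12}$$

### 4.2. A semisimple quotient

The identity operator belongs to $\mathfrak d_{\pm1}$, so the grading by $\Delta\cup\{0\}$ is inner. If the $V_\alpha$ lay in the radical, they would lie in the nilpotent ideal $[\mathfrak g,\operatorname{Rad}\mathfrak g]$. This contradicts Lemma 2.

Hence there is a semisimple quotient $\mathfrak s$ of $\mathfrak g$ whose simple ideals are permuted transitively by $\theta$, and in which $V$ has a nonzero image $\bar V=V/J$. The subspace $J$ is an ideal for the product and is invariant under $\mathfrak D$. It need not be an ideal of the system.

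The spaces $\bar V_\alpha$ generate $\mathfrak s$, and the image $\mathfrak s^0$ of $\mathfrak D$ acts faithfully on their sum. Until Section 5.3 all operators act on $\bar V$, and $W$, $\mathfrak d_j$ denote their images.

The Killing pairing of $X_1$ and $Y_{-1}$ is a nondegenerate symmetric form on $\bar V$. It satisfies
$$\langle XY,Z\rangle=\langle X,YZ\rangle,\qquad A^*=-(-1)^jA\quad(A\in\mathfrak d_j).$$

**Lemma 4.** *If $c_{\pm\omega}(X,Y)=c_{\pm\omega^2}(X,Y)$ for both signs, then $A=C_1(X,Y)$ is a scalar.*

*Proof.* In this case $C_1=C_{-1}$, so $A\in\mathfrak d_1\cap\mathfrak d_{-1}$. Thus $A$ commutes with all multiplications. It is therefore central in $\mathfrak s^0$, which is the centralizer of a toral subalgebra, and so $A$ is semisimple. Its eigenspaces generate commuting $\theta$-invariant ideals of $\mathfrak s$. Hence there is only one eigenspace. ∎

Put
$$\Phi=\{A\in\mathfrak d_{-1}:A\bar V\subset W,\ AW=0\},\qquad \mathfrak n=\nu(V)+\Phi\subset\mathfrak s_{-1}.$$
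Clearly $R_0(X,Y)\in\Phi$. Also $L_J\subset\Phi$: the inclusion $L_J\bar V\subset W$ follows from (6), and $L_JW=0$ follows from $L'_wJ\subset J$.

**Lemma 5.** *Some central element $h$ of $\mathfrak s_0$ acts on $\mathfrak n$ as $-1$.*

*Proof.* The space $\bar V^{(0)}$ generates $\mathfrak s_0$. So (7) and (12) show that $\mathfrak n$ is an $\mathfrak s_0$-submodule. It is proper, since $\mathfrak n\cap\mathfrak d_{-1}=\Phi$ consists of nilpotent operators and does not contain the identity.

We use Kac's description of automorphisms of finite order [9, §§8.5–8.6], applied to the power of $\theta$ that preserves one simple ideal. The grading is given by nonnegative labels on a connected affine Dynkin diagram. The module $\mathfrak s_{-1}$ is a sum of non-isomorphic irreducible modules, one for each node with label 1. The simple roots, restricted to a Cartan subalgebra of $\mathfrak s_0$, satisfy exactly one linear relation, and it involves all of them.

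Since $\mathfrak n$ omits a node with label 1, we can choose $h$ on which the roots of the nodes of $\mathfrak n$ equal 1 and the roots with label 0 vanish. ∎

## 5. Classification of irreducible systems

### 5.1. Peirce decomposition

Write $h=g^{(0)}+z$ with $g\in\bar V$ and $z\in\mathfrak d_0$. Put
$$\ell X=gX,\qquad rX=Xg,\qquad \mu=\delta(\ell+r)/2.$$
By (11), the centrality of $h$ gives $z=r-\ell$ and $C_0(X,g)=0$. Thus $g\ne0$ and $zg=0$. Since $z$ is a derivation of the product, $\ell$ and $r$ commute. Moreover $\mu^*=\mu$ and $z^*=-z$.

By (12), the action of $h$ on $\mathfrak n$ gives
$$L_Xg=(1+\mu+z/2)X,\qquad C_1(X,g)=L_X+[z,L_X],\qquad [z,A]=-A\quad(A\in\Phi).\tag{13}$$
By Lemma 4, $C_1(g,g)=2c_1(g,g)-2\ell r$ is a scalar, which we denote by $1+b$. Applying (13) with $X=g$ to the vector $g$, we get $\delta\,gg=bg$. Since $z$ preserves $\mathfrak n$, we have $[z,L_g]\in\Phi$. Hence $L_g\in1+b+\Phi$.

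**Proposition 3.** *One of the following cases holds.*

| $b$ | possible eigenvalues of $(\mu,z)$ |
|---|---|
| $-1/2$ | $(-1/2,\,0)$ |
| $1$ | $(1,0),\ (-1,0)$ |
| $0$ | $(0,0),\ (-3/4,\,\pm1/2)$ |

*The operators $\mu,z$ are diagonalizable, and the eigenspace $(b,0)$ is $\mathbb Cg$. If $b\ne0$, then $\Phi=0$ and $J=0$.*

*Proof.* Evaluate $(C_0+C_1)(X,g)$ on $g$. By (13) and the equality $c_1(X,g)g=c_1(g,g)X$,
$$(1+z)(1+\mu+z/2)=1+b+2\ell r-\omega^2\ell^2-\omega r^2-\tfrac b\delta\big((1-\omega)r+(1-\omega^2)\ell\big).$$
Substitute $\ell=\mu/\delta-z/2$ and $r=\mu/\delta+z/2$. The symmetric and skew-symmetric parts are
$$(\mu+1)(\mu-b)+\tfrac34z^2=0,\qquad z(4\mu+3-b)=0.\tag{14}$$
It follows that
$$C_3(g,g)=1+b+6\ell r=(1-b)(1+2\mu).$$
This operator lies in $\mathfrak d_3$. Applying it to $gY$ and $Yg$ gives
$$(1-b)(4\mu+3+2b)\mu=0.\tag{15}$$
Since $\mu g=bg$, we have $b\in\{-\frac12,1,0\}$. Equations (14) and (15) imply diagonalizability and give the table, with one extra possibility: $b=1$ and $(\mu,z)=(-\frac12,\pm1)$.

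Suppose that this possibility occurs. As $z$ is skew, there is an eigenvector $w$ of type $(-\frac12,-1)$. By (6) and (13),
$$M(g,X)\equiv(\mu-b+\tfrac32z)X\pmod{\Phi\bar V},\tag{16}$$
so $w\in W$. Then $L'_wg=(1+b+\mu-z/2)w=2w$. Applying $L'_w\in\mathfrak d_{-2}$ to $\delta\,gg=bg$ gives $(b+\mu-\frac32z)w=0$. But the left-hand side is $2w$, a contradiction.

If $b\neq0$, then $z=0$, so $\Phi=0$ by (13). Hence $L_J=0$ on $\bar V$. Thus $J$ is an ideal of the system, and $J=0$.

Now let $X$ have type $(b,0)$, and put $A=C_1(X,g)$. Then $A$ commutes with $z$, and $Ag=(1+b)X$. Suppose that $A$ also commutes with $\mu$. Applying $A$ to $gY$ and $Yg$, we get
$$(1+b)XY=\ell AY,\qquad (1+b)YX=rAY.$$
So Lemma 4 applies to the pair $(X,g)$, and $X\in\mathbb Cg$.

For $b\ne1$, the operator $\mu$ is a polynomial in $z$, so $[A,\mu]=0$. Let $b=1$. Then $A=L_X$, and by (13) and (16), $W$ is the eigenspace $\mu=-1$. Applying $A$ to $gY$ and $Yg$ now gives
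$$XY-YX=\tfrac12[A,\mu]Y.$$
Take $Y$ with $\mu Y=Y$. Then $k=XY-YX$ is the $W$-component of $L_XY$, and $-k$ is that of $L_YX$. By (6), $M(X,Y)=-3k$. Consequently
$$0=R_0(X,g)Y=2M(X,Y)-M(L_YX,g)=-6k+2k.$$
Thus the self-adjoint operator $A$ preserves both eigenspaces of $\mu$. ∎

### 5.2. The Sawada–Kotera equation and composition algebras

For $b=-\frac12$ we have $V=\mathbb Cg$ and $\mathsf t=\frac12\big(\frac1{\xi_1\xi_2}-\frac1Q\big)$. This is case II.

Let $b=1$. Put $\mathbf 1=\delta g$ and normalize $\langle\mathbf 1,\mathbf 1\rangle=1$. Then $V=\mathbb C\mathbf 1\oplus W$, and for $w,w'\in W$,
$$\mathbf 1\mathbf 1=\mathbf 1,\quad \mathbf 1w=w\mathbf 1=-w,\quad ww'=-\langle w,w'\rangle\mathbf 1+w\times w',\quad L_X=2\delta\langle\mathbf 1,X\rangle,\tag{17}$$
where $w\times w'\in W$. Since $L'_w$ is skew, $\langle ww',w'\rangle=0$. So the cyclic form $\langle w\times w',w''\rangle$ is alternating.

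We have $L'_w\mathbf 1=\delta w$ and $L'_ww'=-\delta\langle w,w'\rangle\mathbf 1-w\times w'$. Applying $L'_w\in\mathfrak d_{-2}$ to $w'w$ gives
$$w\times(w\times w')=\langle w,w'\rangle w-\langle w,w\rangle w'.$$
Thus $\times$ is a vector product. Our product is therefore the product of conjugate elements in a unital composition algebra. By the Hurwitz theorem, $N=1,2,4$ or $8$, and there is one such algebra in each dimension.

### 5.3. The exceptional systems

Let $b=0$. Then $\bar V=\mathbb Cg\oplus V_+\oplus V_-$, where $z=\pm\frac12$ on $V_\pm$. The spaces $V_\pm$ are dual to each other. They are nonzero because $gg=0$ and $\bar V=\bar V\bar V$. Normalize $\langle g,g\rangle=1$.

Take $Y,Y'\in V_+$ and $Z\in V_-$. Then $Y'Z=\frac\omega2\langle Y',Z\rangle g$. The self-adjoint operator $\frac23C_1(Y,g)$ kills $V_+$, sends $g$ to $Y/2$, and sends $Z$ to $\langle Y,Z\rangle g/2$. Applying it to $Y'Z$ gives $\langle Y',Z\rangle Y=\langle Y,Z\rangle Y'$. Hence $\dim V_\pm=1$.

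Choose $e\in V_+$ and $f\in V_-$ with $\langle e,f\rangle=1$. The product is
$$XY=\tau^{-1}X\times\tau Y,\qquad g\times e=\tfrac12e,\quad g\times f=-\tfrac12f,\quad e\times f=\tfrac12g,\tag{18}$$
where $\times$ is skew-symmetric and $\tau={\rm diag}(1,\omega,\omega^2)$ in the basis $g,e,f$.

Put $\Pi Z=\langle Y,Z\rangle X$. The formula for the double vector product shows that condition (ii) holds with
$$4c_1=\Pi+\langle X,Y\rangle,\qquad 4c_\omega=\tau^{-1}\Pi\tau-\langle X,Y\rangle,\qquad 4c_{\omega^2}=\tau\Pi\tau^{-1}-\langle X,Y\rangle.\tag{19}$$
The substitution $X_{\zeta^j}\mapsto(\tau^{-j}X)_{\zeta^j}$ removes $\tau$. It identifies $\mathfrak s$ with
$$so_8=sl_3\oplus\mathbb C^2\oplus3\big(\mathbb C^3\oplus(\mathbb C^3)^*\big),$$
graded by the coefficients of the two spinor simple roots.

The space $\mathfrak d_j$ consists of the traceless $A$ with $A^*=-(-1)^jA$ and $\tau A\tau^{-1}=\omega^{-j}A$, together with the scalars when $j=\pm1$. In particular, $\mathfrak d_{-1}$ is spanned by $1,P,B$, and $\mathfrak d_2$ by $E$, where
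$$P:(g,e,f)\mapsto(\tfrac e2,0,\tfrac g2),\qquad B:(g,e,f)\mapsto(0,f,0),\qquad E:(g,e,f)\mapsto(e,0,-g).$$

By Mostow's theorem [12], $\mathfrak g$ has a Levi subalgebra invariant under $\theta$ and the grading. So we may regard $\bar V$ as a subalgebra of $V$ for the product, with $V=\bar V\oplus J$. Let $u(X),v(X)$ be the coefficients of $g,e$ in $X$. By (13), the operator induced on $V/J$ is
$$L_X=u(X)+v(X)P+\varphi(X)B\tag{20}$$
for some linear form $\varphi$ on $V$. By (7), $\varphi(W)=0$. Condition (iv) for the triples $(g,g,e)$ and $(g,f,e)$ gives $\varphi(g)=\varphi(f)=0$.

If $\varphi(J)=0$, then $J$ is an ideal of the system, so $J=0$. In this case
$$L_g=1,\qquad L_e=P+cB,\qquad L_f=0.\tag{21}$$
Rescaling $e$ and $f$ makes $c=0$ or $c=1$. These cases are inequivalent, since $L_V$ contains a nonzero nilpotent operator only for $c=0$.

**Proposition 4.** *Up to equivalence, there is at most one irreducible system with $\varphi(J)\ne0$. It has six components.*

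*Proof.* **Step 1: identities for $\varphi$.** For $X\in J$, condition (iv) modulo $J$ reads
$$\varphi(XY)v(Z)+\omega^2\varphi(ZX)v(Y)=\omega\varphi(X)v(YZ).$$
Therefore
$$\varphi(eX)=-\omega\varphi(Xe),\qquad \varphi(XY)=\tfrac{\omega^2}2u(Y)\varphi(X)\quad\text{if }v(Y)=0.\tag{22}$$
Condition (iii) for the pair $(e,X)$, applied to $Z$ modulo $J$, gives
$$\varphi(e*X)v(Z)=\varphi(L_ZX)-u(Z)\varphi(X).$$
Taking $Z=e$ and using (22) determines $\varphi(e*X)$. We obtain
$$\varphi(L_ZX)=u(Z)\varphi(X)-\omega^2v(Z)\varphi(Xe),\qquad X\in J.\tag{23}$$

**Step 2: the module on which $\varphi$ is supported.** Decompose the kernel of $\mathfrak g\to\mathfrak s$ into graded irreducible $\mathfrak s$-modules. Suppose that $\varphi$ is nonzero on the intersection of a summand with some $J_\alpha$. By (22) with $Y=g$, this summand has all six degrees in $\Delta$.

All $so_8$-modules are self-dual, so the grading of the summand is the inner one, without a shift. In root coordinates, $\Delta=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. The highest weight has degree $(1,1)$, so it is $(1,1,0,0)$ or $(2,0,0,0)$. The second module has the weight $(0,0,0,2)$, whose degree $(-1,1)$ is not allowed. Thus the summand is the adjoint module.

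The corresponding part of $J$ is a sum of copies $\bar V\varepsilon$, where $\varepsilon$ runs over an eigenbasis for $\theta$ in the multiplicity space. If $\theta\varepsilon=\zeta^k\varepsilon$, then
$$(X\varepsilon)Y=\zeta^k(XY)\varepsilon,\qquad Y(X\varepsilon)=\zeta^{-k}(YX)\varepsilon.$$
By (22) with $Y=f$, we have $\varphi(g\varepsilon)=\varphi(f\varepsilon)=0$. By (22) with $Y=g$, we have $\varphi(e\varepsilon)=0$ unless $\zeta^k=-1$.

Put $\varphi_0=\varphi$ and $\varphi_{i+1}(X)=\varphi_i(Xe)$. Let $J'\subset J$ be the common kernel of $\varphi_0,\varphi_1,\varphi_2$. Then $J'$ is a $\bar V$-bimodule, and $J/J'=\bar V\varepsilon$ with $\zeta^k=-1$ and $\varphi(e\varepsilon)=1$.

**Step 3: $J'$ is invariant.** On $J$, formula (23) gives $\varphi_1=-\omega\varphi L_e$. Applying $L_e$ to $Xe$ and using (22), we get $\varphi_2=\omega^2\varphi_1L_e$.

The space $JJ$ is $L_e$-invariant, and $\varphi(JJ)=0$ by (22). Hence $JJ\subset J'$, and $J'$ is an ideal for the product. Starting from (23), the identity
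$$(L_ZX)e=-\omega^2L_Z(Xe)-\omega X(L_Ze)$$
shows successively that $\varphi_0,\varphi_1,\varphi_2$ vanish on $L_ZJ'$.

**Step 4: the operators $L_X$ on $V/J'=\bar V\oplus\bar V\varepsilon$.** The maps $1+a(1+2\mu)\varepsilon$, $a\in\mathbb C$, are automorphisms of the product. Changing the splitting by one of them, we may assume $\varphi(e)=0$.

Subtract from $L_X$ the operator (20), acting on both summands. The component $\bar V\to\bar V\varepsilon$ of the remainder is given by an element of $\mathfrak d_2=\mathbb CE$. Its component $A$ on $\bar V\varepsilon$ satisfies
$$A(YZ)=-\omega(AY)Z=-\omega^2Y(AZ).$$
Taking $Y=Z=g,e,f$ shows that $A$ is diagonal. Taking $Y=g$ then shows that $A=0$. Therefore
$$L_X=u(X)+v(X)P+\varphi(X)B+\kappa(X)E\varepsilon$$
for some linear form $\kappa$.

The equation $\varphi(M(g,X))=0$ gives $\kappa=\frac32\varphi+\kappa(g)u$. Since $g*g=-g-\kappa(g)e\varepsilon$, condition (iii) gives $R_0(g,g)=-\kappa(g)B$ on $V/J$. But $R_0(g,g)e=M(g,e)=0$ there. So $\kappa=\frac32\varphi$.

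Consequently $L_{J'}=0$ on $V/J'$. Thus $J'$ is an ideal of the system, so $J'=0$. Both operations are now determined, and Lemma 1 completes the proof. ∎

Outside case I we have found at most eight systems: the Sawada–Kotera equation, four systems (17), two systems (18), (21), and one with six components. It remains to show that the last seven exist and are III–V.

## 6. Lax representations and explicit formulas

### 6.1. The hierarchies

We use the Drinfeld–Sokolov construction [13, 14], with a decomposition of the loop algebra adapted to the operators $L_X$.

For the product (17), put
$$c_1(X,Y)Z=2\big(\langle X,Z\rangle Y-\langle X,Y\rangle Z-\langle Z,Y\rangle X\big).$$
Here $Y(ZX)+X(ZY)=(XZ)Y+(YZ)X=2\langle X,Y\rangle Z$. The symmetric part of $c_\alpha$ is therefore $-(\alpha+\alpha^{-1})\langle X,Y\rangle$, which satisfies (8). That the skew-symmetric parts satisfy (8) is the principle of local triality for symmetric composition algebras [10]. Direct substitution gives
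$$C_1(X,Y)=-6\langle X,Y\rangle=-L_{X*Y}.$$
In this case put $\Phi=0$.

For (18), (21) we have $W=\mathbb Cf$, and we put $\Phi=\mathbb CB$. Formula (19) gives
$$\begin{gathered}C_1(g,g)=C_1(e,f)=1,\qquad C_1(g,e)=\tfrac32P,\qquad C_1(f,f)=\tfrac32B,\\ C_1(e,e)=C_1(g,f)=0.\end{gathered}$$
Modulo $W$ we have $g*g=e*f=-g$ and $g*e=-\frac32e$, while $e*e$, $g*f$, $f*f$ vanish.

In both cases let $\mathfrak s$ be the Lie algebra generated by the $V_\alpha$, as in Lemma 3. It has the following properties.

1. $C_1(X,Y)+L_{X*Y}\in\Phi$. Hence $\mathfrak n=\nu(V)+\Phi$ is an $\mathfrak s_0$-module.
2. $\mathfrak d_{-1}=L_V\oplus\Phi$, the operators $L_X$ commute, and $\ker L=W\perp g$.
3. The operators in $\mathfrak d_{-2}$ are skew, and $A\mapsto Ag$ embeds $\mathfrak d_{-2}$ in $W$. For (17), the equality $Ag=0$ implies $A\mu=\omega\mu A$, so $A=0$. For (18), use the description of $\mathfrak d_j$.
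4. For $0\neq w\in W$, both $M(g,w)$ and $C_2(g,w)g$ are nonzero multiples of $w$. Indeed, $C_2(\mathbf 1,w)\mathbf 1=6w$ and $C_2(g,f)g=-\frac34f$.

Consider the loop algebra $\mathfrak l=\bigoplus_{j\in\mathbb Z}\mathfrak s_j$, completed in negative degrees. For $q$ prime to 6, let $H_q$ be the identity operator placed in degree $q$, and put $H=H_1$. Let $\mathfrak p$ be the subalgebra generated by $\mathfrak l_{\ge0}$ and $\mathfrak n\subset\mathfrak l_{-1}$. By property 2,
$$\mathfrak m=L_V\oplus V^{(-2)}\oplus\mathfrak l_{\le-3}$$
is also a subalgebra.

**Lemma 6.** $\mathfrak l=\mathfrak p\oplus\mathfrak m$.

*Proof.* By property 1, $\mathfrak p_{-1}=\mathfrak n$, which is complementary to $L_V$.

Bracketing with $H$ shows that the $V$-components of $\mathfrak p_{-2}$ lie in $W$. If $A\in\mathfrak p_{-2}\cap\mathfrak d_{-2}$, then bracketing with $V^{(1)}$ gives $AV\subset W$. Hence $Ag=0$, and so $A=0$. Thus $\mathfrak p_{-2}$ consists of the elements
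$$[\nu(g),\nu(w)]=-M(g,w)^{(-2)}-C_2(g,w).$$
By properties 3 and 4, it is complementary to $V^{(-2)}$. Bracketing again with $H$ and $V^{(1)}$ gives $\mathfrak p_j=0$ for $j\le-3$. ∎

Put
$$\mathcal L=D-H+\nu(U).$$
Since $\mathfrak l=\ker\operatorname{ad}H\oplus\operatorname{im}\operatorname{ad}H$, the usual recursive dressing conjugates $\mathcal L$ to an operator with values in $\bigoplus\mathfrak d_j$. The inverse dressing takes $H_q$ to a series $\mathcal R_q$ that commutes with $\mathcal L$. Its coefficients are differential polynomials.

Let $\mathcal B_q$ be the $\mathfrak p$-component of $\mathcal R_q$. Then
$$[\mathcal B_q,\mathcal L]\in\mathfrak p\cap(V^{(-1)}+\mathfrak m)=\nu(V).$$
Therefore $\mathcal L_{t_q}=[\mathcal B_q,\mathcal L]$ is a polynomial system in which $U$ has weight 2.

These flows commute by the standard argument. One has $\partial_p\mathcal R_q=[\mathcal B_p,\mathcal R_q]$, and hence $\partial_p\mathcal B_q-\partial_q\mathcal B_p+[\mathcal B_q,\mathcal B_p]$ lies in $\mathfrak p\cap\mathfrak m=0$.

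To identify the flows, consider the map that kills the $\mathfrak d_j$ and sends $Z^{(j)}e^{\xi x}$ to $\xi^{j+1}Z$. It annihilates the image of $D-\operatorname{ad}H$. Applied to the Lax equation, it shows that the linear part of the flow is $U_q$. The linear symbol of $\mathcal B_q$ is then
$$\mathcal B'(X^\xi)=-\xi^{q-1}L_X-\sum_{j=-1}^{q-2}\xi^{q-2-j}X^{(j)}.$$
The quadratic symbol of the flow is the image of
$$[\mathcal B'(X^{\xi_1}),\nu(Y)]+[\mathcal B'(Y^{\xi_2}),\nu(X)]$$
under the same map with $\xi=s$. Use (11), sum the geometric progressions, and note that $(-\omega)^q+(-\omega^2)^q=1$. The result is $G_q$ times the second expression in (5).

So, after the change $U\to-U$, the fifth order flow has the prescribed operations. It is irreducible, because the products (17) and (18) are simple.

### 6.2. Systems III and IV

In $\mathcal L$ put $U=ug+\mathbf w$ for (17), and $U=2(ug+ve+wf)$ for (18). By (5), the quadratic symbols of the fifth order flow are as follows.

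- For (17), the symbols for the pairs $(u,u)$ and $(u,\mathbf w)$ are $5s(2Q+\xi_1\xi_2)$ and $5\xi_2(Q+\xi_2^2)$. For $(\mathbf w,\mathbf w')$ the symbol is $15\xi_1\xi_2s\langle\mathbf w,\mathbf w'\rangle g+5\xi_1\xi_2(\xi_1-\xi_2)\,\mathbf w\times\mathbf w'$.
- For (18), (21), the symbols for $(u,u)$, $(u,v)$, $(u,w)$, $(v,w)$, $(v,v)$ are $10sQ$, $5s(\xi_1^2+2\xi_2^2)$, $5\xi_2(\xi_1^2+2\xi_2^2)$, $5\xi_2s(\xi_2-\xi_1)$, $10csQ$.

These are the quadratic terms of III and IV.

The cubic symbol is a linear form. It is determined by the vanishing of the right-hand side of (3) on $\Gamma=0$. By the proof of Proposition 2, the $W$-components occur only through their derivatives. The terms in $u$ alone are those of the Kaup–Kupershmidt and fifth order KdV equations.

For the arguments $(u,u,w)$, put $\xi_1=\xi_2=1$ and calculate modulo $\xi_3^2+2\xi_3+3$. The result is $40\xi_3$ for (17) and $30\xi_3$ for (18). This gives the terms $20u^2\mathbf w_1$ and $15u^2w_1$. The symbols for $(u,v)$ and $(u,w)$ correspond under $v\leftrightarrow w_1$, which gives the term $15(u^2v)_x$.

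For (17), invariance under automorphisms allows no other cubic terms. For (18) with $c=0$, it allows only $uvw_1$ in the first equation and $v^2w_1$ in the second. Their coefficients vanish by the identities
$$\begin{aligned}2\xi_2\xi_3d+(d-\xi_1)(\xi_1^2+2\xi_2^2)+(d+\xi_1)(\xi_1^2+2\xi_3^2)&=2d\,\Gamma,\qquad d=\xi_3-\xi_2,\\ \big((\xi_1+\xi_3)^2+2\xi_2^2\big)(\xi_3-\xi_1)+\big((\xi_2+\xi_3)^2+2\xi_1^2\big)(\xi_3-\xi_2)&=(2\xi_3-s)\,\Gamma.\end{aligned}$$
We have obtained III, and IV with $c=0$.

### 6.3. Two nonlocal substitutions

**Lemma 7.** *Let a system (2) satisfy (7). Suppose that it is obtained from an integrable system (2) by a substitution with identical linear part, built from products and $D^{-1}$. Then it has a higher symmetry.*

*Proof.* By Lemma 1, the denominators of its functions $T(I)$ are products of linear forms. By (3), the same holds for $S_7$. If the lower symbols of $S_7$ are polynomials, then so is $G_5S_7(I)$. For $|I|\geq3$, the polynomial $G_5$ has linear factors only when $|I|=3$, and these poles are excluded by (4) and (7). For $|I|=2$, $G_5$ divides $G_7$. ∎

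Start from IV with $c=0$. Replacing $w$ by $w+c(D^{-1}v)^2$ gives IV with arbitrary $c$. It is integrable by Lemma 7, and by Lemma 1 it is the system constructed from (21).

Next, append to IV with $c=0$ its adjoint linearization, with variables $\hat u,\hat v,\hat w$ dual to $u,v,w$. The symmetries lift in the same way, so this six-component system is integrable. Replace
$$w_1\ \text{ by }\ w_1+vD^{-1}\hat w,\qquad \hat v\ \text{ by }\ \hat v+\tfrac12(D^{-1}\hat w)^2.$$
All nonlocal terms cancel, by the identity
$$v\Sigma^+\hat w-\hat w\Sigma v=D\big(v\hat w_3-v_1\hat w_2+v_2\hat w_1-v_3\hat w+10v(u\hat w)_x-10uv_1\hat w\big),$$
and the result is V.

In V the equations for $u,v,\hat w$ are conservation laws, while $w,\hat u,\hat v$ occur only through their derivatives. Hence (7) holds, and V is integrable by Lemma 7.

System V admits a scaling with the distinct weights $0,1,-1,-2,-3,-4$ for $u,v,w,\hat w,\hat u,\hat v$. The ideals of a given dimension form a closed subset of a Grassmannian, invariant under this scaling. So if V had a proper nonzero ideal, it would have a coordinate one. However, every equation involves $u$, the equation for $u$ involves $v,w,\hat w$, that for $\hat w$ involves $\hat u$, and that for $\hat u$ involves $\hat v$. Hence V is irreducible, and it is the system of Proposition 4.

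The listed systems are distinguished by their operations $XY$ and $L_XY$. This completes the proof of Theorem 2. The Corollary follows, since by Theorem 1 the hierarchy contains a system (2) with the same ideals. ∎

**Open problem.** Does there exist an irreducible hierarchy of weight 2 that starts at order 7? Its function $\mathsf t$ would have double poles on $Q=0$, a case that Sections 3–5 do not cover.
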